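\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\R}{\mathbb{R}}
\begin{document}

\title{Splitting a Stationary Gaussian Sequence\\ into Independent Paths without Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
One path of length $N$ of a stationary Gaussian sequence is observed. The spectral density is unknown and is only assumed to be bounded and bounded away from zero, so the sequence need not be mixing. We ask how large $N$ must be for a randomization of the data to yield, up to a small total variation error, $k\ge2$ independent paths of length $n$. For scalar series, order $n(k+\log^{150}n)$ is sufficient and order $n(k+\log n)$ is necessary. The answer is therefore $kn$ once $k$ exceeds a power of $\log n$, although two paths cannot be had at the price of a constant factor. For series of dimension two or more the exact order is $kn^{3/2}$, for all $k\geq2$. The scalar result rests on a reduction to the Gaussian sequence model which requires no smoothness and inflates the noise only by a constant. The power of the logarithm for small $k$ is not determined.
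\end{abstract}

\noindent{\small\textit{Key words and phrases.} Stationary Gaussian process, Le Cam deficiency, sample splitting, data thinning, Gaussian sequence model, spectral factorization, cumulants.}

\section{Introduction and main results}

Cross-validation, inference after selection and many other procedures call for independent replicates, whereas a time series usually comes as a single record. Let $X_t$, $t\in\mathbb Z$, be a centered stationary Gaussian sequence in $\R^p$ with autocovariances
\[
\Gamma(h)=\E X_{t+h}X_t'=\int e^{\ii h\omega}f(\omega).
\]
Here and below, an integral in $\omega$ is taken over $[-\pi,\pi]$ with respect to $d\omega/2\pi$. For $p=1$ we write $\gamma$ for $\Gamma$. The law of $(X_1,\dots,X_n)$ is $P_{n,f}=\mathcal N(0,T_n(f))$, where $T_n(f)=(\Gamma(s-t))_{s,t\le n}$. Fix $M>1$ and let $\mathcal F_p$ be the set of \emph{all} spectral densities with $M^{-1}I\le f\le MI$. We study the deficiency
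\begin{equation}\label{def}
\delta_p(N;n,k)=\inf_K\ \sup_{f\in\mathcal F_p}\big\|KP_{N,f}-P_{n,f}^{\otimes k}\big\|_{TV},
\end{equation}
where $K$ ranges over Markov kernels. If it is less than $\varepsilon$, then every procedure designed for $k$ independent paths of length $n$ can be run on one path of length $N$. For a loss with values in $[0,1]$ the risk changes by less than $\varepsilon$.

Two simple considerations indicate the range of possible answers. Counting Fisher information about a scale parameter shows that $N$ must be at least of order $kn$. When the autocovariances decay quickly, this order is attained by cutting the record into pieces separated by gaps. In $\mathcal F_p$ no choice of gaps works for all $f$, since a large covariance may occur at any lag. One may instead estimate $T_n(f)$ and sample from the fitted law. The Kullback--Leibler divergence of the fitted law of $k$ paths is of order $kn^2/N$, which suggests $N$ of order $kn^2$. It turns out that scalar series lie close to the lower end of this range, and vector series at its geometric mean.

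\begin{theorem}\label{scalar}
There are constants $c,C>0$, depending only on $M$, with the following properties.

\emph{(i)} If $0<\varepsilon\le1/2$ and $N\ge Cn\big(k+\log^{150}(n/\varepsilon)\big)$, then $\delta_1(N;n,k)\le\varepsilon$.

\emph{(ii)} If $k\ge2$, $n\ge C$ and $N\le cn(k+\log n)$, then $\delta_1(N;n,k)\ge1/3$.
\end{theorem}

\begin{theorem}\label{vector}
Let $p\ge2$. There are constants $c,C>0$, depending only on $M$ and $p$, with the following properties.

\emph{(i)} For all $N,n,k$ we have $\delta_p(N;n,k)\le C(kn^{3/2}/N)^{1/2}$.

\emph{(ii)} If $k\ge2$, $n\ge C$ and $N\le ckn^{3/2}$, then $\delta_p(N;n,k)\ge1/3$.
\end{theorem}

Let $N_p(n,k)$ be the least $N$ with $\delta_p(N;n,k)\le1/4$. For large $n$ the theorems give
\begin{gather*}
cn\log n\le N_1(n,2)\le Cn\log^{150}n,\qquad N_1(n,k)\asymp kn\quad(k\ge\log^{150}n),\\
N_p(n,k)\asymp kn^{3/2}\quad(p\ge2,\ k\ge2).
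\end{gather*}
Most of the work goes into the next result, from which Theorem \ref{scalar}(i) is deduced. It needs no lower bound on $f$.

\begin{theorem}\label{white}
Let $p=1$. There is an absolute constant $L_0$ such that, for all integers $L\ge L_0$ and $n\geq1$ and all $N$ with $nL^{150}\le N\le e^L$, some Markov kernel $K$ satisfies
\[
\sup_{0\le f\le1}\Big\|KP_{N,f}-\mathcal N\big((\gamma(h))_{h=0}^n,\ 268N^{-1}I\big)\Big\|_{TV}\le e^{-L}.
\]
\end{theorem}

We have not tried to optimize the exponent $150$. Our bounds leave the power of the logarithm in $N_1(n,2)$ open, and we make no claim about the computational cost of the kernels. The following comments relate the results to earlier work.

\textbf{1.} \textit{Blocking.} The usual way to obtain independent pieces is to leave gaps and to bound the error by $\beta$-mixing coefficients (Berbee (1979), Yu (1994)). For $f\in\mathcal F_1$, $\beta$-mixing is equivalent to $\sum|h|\gamma^2(h)<\infty$, and a spectral density with a jump is not even strongly mixing (Ibragimov and Rozanov (1978)). On Sobolev balls of smoothness $\alpha>1/2$, Golubev, Nussbaum and Zhou (2010) showed that any gap tending to infinity gives two asymptotically independent halves, so that $N=(2+o(1))n$ suffices there. We know of no earlier splitting result for the class $\mathcal F_p$.

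\textbf{2.} \textit{Data thinning.} A normal vector with known covariance can be split exactly into independent parts (see Neufeld, Dharamshi, Gao and Witten (2024)). Dharamshi, Neufeld, Gao, Bien and Witten (2024) proved that this is impossible for one normal vector with an arbitrary unknown covariance. They name time series as a principal instance of the problem, and they work with dependent folds instead. Their theorem concerns exact decompositions and unstructured covariances. It leaves open whether stationarity permits an approximate splitting, and at what cost. Theorems \ref{scalar} and \ref{vector} answer this question for $\mathcal F_p$. Unlike a thinning, our output is not required to determine the data.

\textbf{3.} \textit{Asymptotic equivalence.} The white noise approximation of Golubev, Nussbaum and Zhou (2010) also assumes $\alpha>1/2$. Theorem \ref{white} is a comparison in one direction only, and it loses a constant factor, but it holds without any smoothness. The number of coefficients it delivers exceeds the usual cutoff $N^{1/(2\alpha+1)}$ for every $\alpha>0$.

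\textbf{4.} \textit{Resampling.} The kernel behind Theorem \ref{vector}(i) simply samples from the fitted Toeplitz covariance, a Gaussian relative of the bootstrap of McMurry and Politis (2010). It succeeds before the covariance can be learned in total variation, a phenomenon known from sample amplification (Axelrod, Garg, Han, Sharan and Valiant (2024)). Our results say that this resampling has the optimal order for vector series and is far from optimal for scalar ones.

\textbf{5.} \textit{The role of the dimension.} For $p=1$, the Fej\'er--Riesz theorem represents $\int f\chi$, for any even nonnegative trigonometric polynomial $\chi$, as the variance of \emph{one} linear statistic. By polarization, products of such integrals have unbiased estimators, and this allows us to cancel the dependence to high order. For $p=2$, a complex normal vector carries no unbiased estimator of the determinant of its covariance, while two independent vectors do. This is the source of the exponent $3/2$.

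\paragraph{Conventions.} The distance $\|\cdot\|_{TV}$ is the supremum over events. It does not increase under Markov kernels, so errors add when kernels are composed. Clearly $\delta_p$ is nonincreasing in $N$ and nondecreasing in $k$ and $p$. We write $\|A\|$ for the operator norm, $\|A\|_{HS}$ for the Hilbert--Schmidt norm, and $\|Y\|_s$ for the $L^s$ norm of a random variable. The Fej\'er kernel $F_m\ge0$ has Fourier coefficients $(1-|h|/m)_+$. The positive constants $c,C$ may change from line to line and depend at most on $M$ and $p$.

\section{Periodic submodels and lower bounds}

Put $\nu_j=2\pi j/N$ and $a_0=(1-M^{-1})/5$. The class $\mathcal F_p$ is large enough to contain models in which the discrete Fourier coefficients $d_j=N^{-1/2}\sum_{t=1}^Ne^{-\ii t\nu_j}X_t$ are exactly independent.

\begin{lemma}\label{periodic}
Let $A_j$, $1\le j<N/2$, be Hermitian matrices with $\|A_j\|\le a_0$. There is $f\in\mathcal F_p$ with
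\begin{equation}\label{circ}
\Gamma(h)=I\,\mathbf 1\{h=0\}+\frac2N\,\mathrm{Re}\sum_jA_je^{\ii h\nu_j},\qquad|h|<N.
\end{equation}
Under \eqref{circ} the $d_j$, $0\le j\le N/2$, are independent. For $1\le j<N/2$, $d_j$ is circular complex normal with covariance $I+A_j$. The remaining ones are standard normal.
\end{lemma}

\begin{proof}
The function $\psi=N^{-1}(2F_{2N}-F_N)$ has Fourier coefficients $1/N$ for $|h|\le N$. The translates of $F_m$ by the multiples of $2\pi/m$ sum to $m$, so $\sum_{j=0}^{N-1}|\psi(\omega-\nu_j)|\le5$. Hence
\[
f(\omega)=I+\sum_j\big(A_j\psi(\omega-\nu_j)+\bar A_j\psi(\omega+\nu_j)\big)
\]
satisfies $\|f-I\|\le1-M^{-1}$ and \eqref{circ}. The rest follows from the orthogonality of the Fourier basis.
\end{proof}

\subsection{Scalar series}

\begin{proposition}\label{loglower}
For integers $B\ge1$ and $n\ge3$,
\[
\delta_1(Bn;n,2)\ge1-2\exp(-ne^{-CB}).
\]
\end{proposition}

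\begin{proof}
Let $N=Bn$ and $J=\lfloor(n-1)/2\rfloor$. In Lemma \ref{periodic}, put weights $a_l\in[0,a_0]$ at the frequencies $2\pi l/n$, $l=1,\dots,J$, and zero elsewhere. For the long path, the squared moduli $Y_l$ of the Fourier coefficients at these frequencies form a sufficient statistic. They are independent exponentials with rates $\lambda=1/(1+a_l)$.

A path of length $n$ obeys \eqref{circ} with $n$ in place of $N$ and with weights $a_l/B$. Given two independent short paths with Fourier coefficients $d_l^{(1)},d_l^{(2)}$, let $H_l=\exp(-|d_l^{(1)}|^2-|d_l^{(2)}|^2)\in[0,1]$. These variables are independent, and with $\rho=1/(2B-1)$,
\[
\E H_l=(2+a_l/B)^{-2}=(B\rho)^2\lambda^2/(\lambda+\rho)^2 .
\]

Set $\lambda_0=1/(1+a_0)$, $m=4B$, $\Delta=(1-\lambda_0)/m$ and $\lambda_i=\lambda_0+i\Delta$ for $0\le i\le m$. Independently for each $l$, choose the rate $\lambda_i$ with probability $\binom mi/(w\lambda_i)$, where $w\le2^m/\lambda_0$ is the normalizing constant, and put $s_l=(-1)^i$. Since
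\[
\sum_i(-1)^i\binom mie^{-\lambda_iy}=e^{-\lambda_0y}(1-e^{-\Delta y})^m\ge0,
\]
we have
\begin{equation}\label{post}
\E(s_l\mid Y_l)\ge0.
\end{equation}
On the other hand, let
\[
G(\rho)=\sum_i\frac{(-1)^i\binom mi}{\lambda_i+\rho}=\frac{m!\,\Delta^m}{\prod_i(\lambda_i+\rho)}\ge\frac12\Big(\frac{1-\lambda_0}{2e}\Big)^m .
\]
Then
\[
\E s_lH_l=\frac{(B\rho)^2}{w}\big(G(\rho)+\rho G'(\rho)\big)=\frac{(B\rho)^2}{w}\,G(\rho)\Big(1-\sum_i\frac{\rho}{\lambda_i+\rho}\Big).
\]
The last sum is at least $(m+1)/(2B)\ge2$, and $B\rho\ge1/2$. Therefore $\E s_lH_l\le-\epsilon$ with $\epsilon=e^{-CB}$.

Consider the event $\{\sum_ls_lH_l\le-J\epsilon/2\}$. For two genuine paths it has probability at least $1-e^{-J\epsilon^2/8}$, by Hoeffding's inequality. Now compute the $H_l$ from the output of a kernel applied to the long path. Conditionally on that path and on the output, the $s_l$ are independent, and they have nonnegative means by \eqref{post}. So the event has probability at most $e^{-J\epsilon^2/8}$. The two probabilities differ by no more than the supremum in \eqref{def}, and $J\ge n/4$.
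\end{proof}

\begin{proof}[Proof of Theorem \ref{scalar}(ii)]
It is enough to treat the cases $N\le cn\log n$ and $N\le cnk$. In the first, round $N$ up to a multiple of $n$ and apply Proposition \ref{loglower}.

In the second we may take $N=\lceil cnk\rceil$. Compare $f\equiv1$ with $f\equiv1+t$, where $t=(10\sqrt N)^{-1}$. By Pinsker's inequality the laws of the long path are at distance at most $1/10$. If $c$ is small, then $t\sqrt{nk}$ is large, and the sum of squares separates the two target laws to distance at least $9/10$. Hence the deficiency is at least $2/5$.
\end{proof}

\subsection{Vector series}

For a path of length $N$ and $0\le h\le N/2$, let $\hat\Gamma(h)=(N-h)^{-1}\sum_{t=1}^{N-h}X_{t+h}X_t'$.

\begin{lemma}\label{quad}
For real matrices $c_h$, the variable $\sum_{0\le h\le N/2}\tr\,c_h'(\hat\Gamma(h)-\Gamma(h))$ has the law of $\sum\alpha_i(g_i^2-1)$, where the $g_i$ are independent standard normal and $\sum\alpha_i^2\le2M^2N^{-1}\sum\|c_h\|_{HS}^2$.
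\end{lemma}

\begin{proof}
The variable is a centered quadratic form. Its matrix has $N-h$ blocks $c_h/(N-h)$ on the $h$th subdiagonal. Symmetrize, diagonalize, and use $\|T_N(f)\|\le M$.
\end{proof}

For $x\in\R^4$ put
\[
A(x)=\begin{pmatrix}x_1&x_3+\ii x_4\\ x_3-\ii x_4&x_2\end{pmatrix},\qquad\square=4\partial_1\partial_2-\partial_3^2-\partial_4^2 .
\]

\begin{lemma}\label{priors}
There are centered laws $\pi_\pm$ on $\{x:\|A(x)\|\le a_0\}$ and $\epsilon=\epsilon(M)>0$ such that the $\pi_+$- and $\pi_-$-mixtures of the circular complex normal laws with covariance $I+A(x)$ coincide, while
\[
(\E_+-\E_-)\,x_1x_2=8\epsilon,\qquad(\E_+-\E_-)\,x_3^2=(\E_+-\E_-)\,x_4^2=-4\epsilon .
\]
\end{lemma}

\begin{proof}
Let $\pi_0$ be the uniform density on $[-a_0/4,a_0/4]^4$, and let $\varrho$ be a smooth probability density supported in the interior. For small $\epsilon$, the functions $\pi_\pm=\pi_0\pm\epsilon\,\square\varrho$ are probability densities. Their first and second moments follow by partial integration.

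For $\xi\in\mathbb C^2$ we have $\xi^*A(x)\xi=\langle\eta,x\rangle$ with $4\eta_1\eta_2=\eta_3^2+\eta_4^2$. Hence the characteristic function $\exp(-\xi^*(I+A(x))\xi)$ is annihilated by $\square$, and its integral against $\square\varrho$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vector}(ii)]
We may assume that $p=2$ and, after increasing $N$, that $N$ is odd and $n\le N\le2ckn^{3/2}$. In Lemma \ref{periodic} take $A_j=A(x_j)$, with the $x_j$ drawn independently from $\pi_+$ or from $\pi_-$. The long path has the same law under both priors. It therefore suffices to show that the two mixtures of $P_{n,f}^{\otimes k}$ are at distance at least $2/3$.

Put $m=\lfloor n/2\rfloor$ and $\boldsymbol\Gamma=(\Gamma(h))_{h=1}^m\in\R^{4m}$. Let $b$ be the symmetric bilinear form, of norm one, with
\[
\theta:=b(\boldsymbol\Gamma,\boldsymbol\Gamma)=\sum_{h=1}^m\big(2\Gamma_{11}(h)\Gamma_{22}(h)-\Gamma_{12}^2(h)-\Gamma_{21}^2(h)\big).
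\]
By \eqref{circ} and Lemma \ref{priors},
\[
\E_+\theta-\E_-\theta=\frac8{N^2}\sum_{h=1}^m\sum_j\big(12\epsilon\cos^2h\nu_j+4\epsilon\sin^2h\nu_j\big)\ge\frac{cn}N .
\]
By Parseval's identity, the linear map $(x_j)\mapsto\boldsymbol\Gamma$ has squared norm at most $C/N$. Its rank is at most $4m$. Thus $\E_\pm|\boldsymbol\Gamma|^2\le Cn/N$, and the matrix of $\theta$ as a quadratic form in $(x_j)$ has squared Hilbert--Schmidt norm at most $Cn/N^2$. Since the $x_j$ are independent, centered and bounded, $\Var_\pm\theta\le Cn/N^2$.

Let $\hat{\boldsymbol\Gamma}_1,\dots,\hat{\boldsymbol\Gamma}_k$ be the sample versions of $\boldsymbol\Gamma$ in the $k$ short paths, and let
\[
U=\frac1{k(k-1)}\sum_{l\ne l'}b(\hat{\boldsymbol\Gamma}_l,\hat{\boldsymbol\Gamma}_{l'}).
\]
Given $f$, the $\hat{\boldsymbol\Gamma}_l$ are independent and unbiased, with covariance at most $Cn^{-1}I$ by Lemma \ref{quad}. So $\E(U\mid f)=\theta$, and the Hoeffding decomposition gives
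\[
\Var(U\mid f)\le C|\boldsymbol\Gamma|^2/(kn)+C/(k^2n).
\]
Altogether,
\[
\frac{\Var_\pm U}{(\E_+U-\E_-U)^2}\le C\Big(\frac N{kn^2}+\frac{N^2}{k^2n^3}+\frac1n\Big).
\]
This is small if $N/(kn^{3/2})$ is small and $n$ is large. Chebyshev's inequality completes the proof.
\end{proof}

\section{White noise from a single path}

This section proves Theorem \ref{white}. All constants are absolute and $L$ is sufficiently large. A quantity is called \emph{negligible} if it is $O(e^{-cL^3})$. Multiplication by $e^{O(L^2)}$ preserves negligibility.

The plan is as follows. Local averages $\mu_j$ of $f$ have natural estimators $Q_j$, and estimators at distant frequencies are nearly independent whatever $f$ may be. A suitable linear combination of the $Q_j$ has the desired mean, but its variance and higher cumulants depend on $f$. We add small data-dependent noise vectors which cancel this dependence up to order $L$. A normal approximation for locally dependent sums then finishes the proof.

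\subsection{Spectral windows}

Put $q=\lfloor N/(2L^2)\rfloor$ and $w=22L^2$, and define
\[
\chi(\omega)=a^{-1}\Big|q^{-1}\sum_{s=0}^{q-1}e^{\ii s\omega}\Big|^{2L^2},
\]
where $a$ is such that $\int\chi=1$. This is an even nonnegative trigonometric polynomial of degree less than $N/2$. The number $a$ is the sum of the squared masses of a probability law on at most $N$ points, so $a\ge1/N$. The modulus above is at most $\pi/(q|\omega|)$, and $q\ge N/(4L^2)$. Therefore
\begin{equation}\label{leak}
\chi(\omega)\le Ne^{-2L^2}\qquad\text{for }\pi w/(2N)\le|\omega|\le\pi .
\end{equation}
In particular, $\hat\chi(h)=\int\chi(\omega)\cos h\omega$ lies in $[1/2,1]$ for $0\le h\le n$.

For $j=1,\dots,N$ let
\[
\omega_j=\frac{\pi(j-1/2)}N,\qquad\chi_j(\omega)=\frac{\chi(\omega-\omega_j)+\chi(\omega+\omega_j)}2,\qquad\mu_j=\int f\chi_j\in[0,1].
\]
The $2N$ points $\pm\omega_j$ integrate trigonometric polynomials of degree less than $2N$ exactly. Hence
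\[
N^{-1}\sum_j\chi_j(\omega)\cos h\omega_j=\hat\chi(h)\cos h\omega,\qquad0\le h\le n,
\]
and in particular $\sum_j\chi_j=N$. With $v(\omega)=N^{-1/2}(\cos h\omega)_{h=0}^n$ we obtain
\begin{equation}\label{theta}
\theta:=\sum_j\mu_jv(\omega_j)=N^{1/2}\big(\hat\chi(h)\gamma(h)\big)_{h=0}^n,\qquad\sum_jv(\omega_j)v(\omega_j)'\le I .
\end{equation}
Note that $|v(\omega)|\le\eta:=((n+1)/N)^{1/2}\le2L^{-75}$.

Call a nonempty multiset $A$ of indices \emph{admissible} if it has at most $L$ elements and diameter at most $Lw$. Let $N'=\lceil N/2\rceil$.

\begin{lemma}\label{linear}
A kernel not depending on $f$ produces from $X_1,\dots,X_N$, with total variation error at most $e^{-L^2/2}$, a centered Gaussian family $Z_A$ ($A$ admissible), $Z_{j,t}$ ($j\le N$, $t\le N'$) with the following properties.

\emph{(a)} $\Var Z_A=1+\sum_{j\in A}\mu_j$ and $\Var Z_{j,t}=1+\mu_j$.

\emph{(b)} Subfamilies whose sets of frequency indices $j$ are more than $w$ apart are independent.

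\emph{(c)} The variables $Q_j=N'^{-1}\sum_t(Z_{j,t}^2-1)$ have means $\mu_j$ and nonnegative covariances, and $\sum_l\Cov(Q_j,Q_l)\le9$.
\end{lemma}

\begin{proof}
By the Fej\'er--Riesz theorem there is a real filter $u_A$, supported on $\{0,\dots,\lfloor N/2\rfloor\}$, whose transfer function satisfies $|\hat u_A|^2=\sum_{j\in A}\chi_j$. The kernel outputs the variables $\sum_su_A(s)X_{1+s}$ and $\sum_su_{\{j\}}(s)X_{t+s}$, each with an independent standard normal variable added. There are at most $N^2+N(Lw+2)^L\le e^{CL\log L}$ of them, and their variances are those in (a).

To define the family $Z$, let $B_j=\{\omega:\big||\omega|-\omega_j\big|\le\pi w/(2N)\}$. In each of the above variables, multiply the transfer function by the indicator of $\bigcup_{j\in A}B_j$, and replace the part removed by an independent normal variable of the same variance. That variance is at most $LNe^{-2L^2}$ by \eqref{leak}. Because of the added unit noise, the total variation error is bounded by the expected Euclidean norm of the change, which is at most $e^{-L^2/2}$.

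Property (a) is preserved, and (b) holds because $B_j\cap B_l=\emptyset$ for $|j-l|>w$. Finally,
\[
\Cov(Q_j,Q_l)=\frac2{N'^2}\sum_{s,t}\Cov(Z_{j,s},Z_{l,t})^2\le\frac4{N'}\Big(\int\chi_j\chi_l+4\cdot\mathbf 1\{j=l\}\Big),
\]
by Parseval's identity and $f\le1$. Summing over $l$ gives at most $4(N+4)/N'\le9$.
\end{proof}

From now on we work with the family $Z$.

\subsection{Unbiased estimators of products}

Consider tuples $\bj=(j_1,\dots,j_r)$ of indices, with $1\le r\le L$. A tuple is \emph{connected} if, after sorting, successive entries differ by at most $w$. For $B\subset\{1,\dots,r\}$ let $\bj_B$ be the corresponding subtuple, or multiset.

Put $U(j)=Q_j$. For connected $\bj$ with $r\ge2$ put
\[
U(\bj)=\frac1{r!\,(2r-1)!!}\sum_{B\ne\emptyset}(-1)^{r-|B|}H_{2r}(Z_{\bj_B}),
\]
where $H_m(z)=\E(z+\ii g)^m$, with $g$ standard normal, is the Hermite polynomial. For any other tuple let $U(\bj)$ be the product of $U$ over its connected components. Define
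\[
W(\bj)=\sum_{\Pi}(-1)^{|\Pi|-1}(|\Pi|-1)!\prod_{B\in\Pi}U(\bj_B),
\]
where $\Pi$ runs over the partitions of $\{1,\dots,r\}$. The algebraic relation between moments and cumulants says that, for indeterminates $t_j$ and modulo terms of degree above $L$,
\begin{equation}\label{formal}
\exp\Big(\sum_{r=1}^L\frac1{r!}\sum_{\bj}W(\bj)\,t_{j_1}\cdots t_{j_r}\Big)\equiv1+\sum_{r=1}^L\frac1{r!}\sum_{\bj}U(\bj)\,t_{j_1}\cdots t_{j_r}.
\end{equation}

\begin{lemma}\label{products}
We have $\E U(\bj)=\mu_{j_1}\cdots\mu_{j_r}$, and $W(\bj)=0$ unless $\bj$ is connected. For $s\ge1$,
\[
\|U(\bj)\|_s\le(Cs)^r,\qquad\|W(\bj)\|_s\le(Csr^2)^r .
\]
\end{lemma}

\begin{proof}
If $Z$ is $\mathcal N(0,1+\mu)$, then $\E H_{2r}(Z)=(2r-1)!!\,\mu^r$. For connected $\bj$, unbiasedness thus follows from the polarization identity
\[
\sum_B(-1)^{r-|B|}\Big(\sum_{l\in B}a_l\Big)^r=r!\,a_1\cdots a_r .
\]
As $\Var Z_{\bj_B}\le1+r$, we have $\|H_{2r}(Z_{\bj_B})\|_s\le(Cr^2s)^r$, while $r!\,(2r-1)!!\ge(r/e)^{2r}$. Also $\|Q_j\|_s\le Cs$. This gives the bound on $U(\bj)$ for connected $\bj$. Both assertions on $U$ extend to general tuples, since different components are independent.

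The bound on $W$ follows from H\"older's inequality and $\sum_\Pi(|\Pi|-1)!\le r^r$. Finally, $W(\bj)$ is the coefficient of $z_1\cdots z_r$ in the logarithm of $1+\sum_{B\neq\emptyset}U(\bj_B)\prod_{l\in B}z_l$. If $\bj$ is not connected, this polynomial is a product of two factors in disjoint sets of variables, so the coefficient vanishes.
\end{proof}

\subsection{Noise with prescribed cumulants}

Let $D=L^{66}$. Divide $\{1,\dots,N\}$ into consecutive blocks $J_1,\dots,J_b$ with lengths between $D$ and $2D$. Put $J_\beta^+=J_\beta\cup J_{\beta+1}$, where $J_{b+1}=\emptyset$. A connected tuple whose minimum is in $J_\beta$ lies in $J_\beta^+$.

For $j\in J_\beta$, let $v_j$ be the value at $\omega_j$ of the Taylor polynomial of $v$ of degree $L-1$, taken about the first frequency of the block. Since $|v^{(L)}|\le n^L\eta$ and $2\pi Dn/N\le1$, we have $|v_j-v(\omega_j)|\le\eta/L!$. By \eqref{theta},
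\begin{equation}\label{vj}
|v_j|\le2\eta,\qquad\sum_jv_jv_j'\le3I,\qquad|\tilde\theta-\theta|\le e^{-2L},\quad\text{where }\tilde\theta=\sum_j\mu_jv_j .
\end{equation}

Fix $\beta$. The vectors $v_j$, $j\in J_\beta^+$, span a space $E_\beta$ of dimension at most $2L$. On this space let
\[
S_\beta=\sum_{j\in J_\beta^+}v_jv_j',\qquad x_j=S_\beta^{-1/2}v_j,
\]
so that $\sum_{j\in J_\beta^+}x_jx_j'=I$. On each block, $\langle v_j,\xi\rangle$ is a polynomial in $j$ of degree less than $L$. By Markov's inequality for the derivative, its modulus is at least half of its maximum at $cD/L^2$ or more points of the block. Hence $\langle v_j,\xi\rangle^2\le CL^2D^{-1}\langle S_\beta\xi,\xi\rangle$, that is,
\[
|x_j|\le\tau:=CL^{-32}.
\]
For $2\le r\le L$ define random polynomials on $E_\beta$ by
\[
\kappa_{\beta,r}(\zeta)=\frac1{r!}\sum_{\min\bj\in J_\beta}W(\bj)\prod_{l=1}^r\langle x_{j_l},\zeta\rangle ,
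\]
the sum being over connected tuples of length $r$. Write $\kappa_{\beta,2}(\zeta)=\frac12\langle V_\beta\zeta,\zeta\rangle$ with $V_\beta$ symmetric. Let $\mathcal G_\beta$ be the event on which
\begin{equation}\label{good}
\max_{j\in J_\beta}|Q_j|\le L^4,\quad\|V_\beta\|\le10,\quad\frac{\tau^r}{r!}\sum_{\min\bj\in J_\beta}|W(\bj)|\le(8L^2)^{-r}\ \ (3\le r\le L).
\end{equation}
This event is determined by the data.

\begin{lemma}\label{goodprob}
The event $\mathcal G=\bigcap_\beta\mathcal G_\beta$ fails with negligible probability.
\end{lemma}

\begin{proof}
We use moments of order $s=L^3$. First, $\|Q_j\|_s\le CL^3$.

Next, there are at most $2D\,r!\,(2w)^r$ connected tuples of length $r$ with minimum in $J_\beta$. By Lemma \ref{products}, the left side of the third condition in \eqref{good} has $L^s$ norm at most
\[
2D\,(Cw\tau L^5)^r\le2L^{66}(CL^{-25})^r\le(CL^{-3})^r,\qquad r\ge3 .
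\]

For the second condition, note that $\E W(j,l)=-\Cov(Q_j,Q_l)$. Lemma \ref{linear}(c) gives
\[
|\langle\E V_\beta\,\zeta,\zeta\rangle|\le9\sum_{j\in J_\beta^+}\langle x_j,\zeta\rangle^2=9|\zeta|^2 .
\]
Group the terms of $V_\beta-\E V_\beta$ according to $\min\bj$. This yields at most $2D$ centered matrices, whose Hilbert--Schmidt norms are at most $Cw\tau^2s^2$ in $L^s$. Those belonging to one residue class modulo $2w+1$ are independent. Applying the Marcinkiewicz--Zygmund inequality in Hilbert space to each class, we get
\[
\big\|\,\|V_\beta-\E V_\beta\|_{HS}\big\|_s\le Cw\,(sD)^{1/2}\,w\tau^2s^2\le CL^{-19}.
\]

By Markov's inequality each condition fails with probability at most $e^{-L^3}$. There are $e^{O(L)}$ conditions in all.
\end{proof}

For a homogeneous polynomial $P$, let $\|P\|_*$ be the infimum of $\sum|c_i|$ over all representations $P=\sum_ic_i\prod_l\langle a_{il},\cdot\rangle$ with $|a_{il}|\le1$. This norm is submultiplicative, and it does not increase when $P$ is composed with a contraction. The \emph{formal moments} of a power series are its partial derivatives at zero.

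\begin{lemma}\label{noise}
Let $d\le2L$, and let $P_r$, $3\le r\le L$, be homogeneous polynomials of degree $r$ on $\R^d$ with $\|P_r\|_*\le(8L^2)^{-r}$. There is a probability law on $\{|y|\le L^2\}$, depending measurably on $(P_r)$, whose moments of order at most $L$ differ negligibly from the formal moments of $\exp(|\zeta|^2/2+\sum_rP_r(\zeta))$.
\end{lemma}

The proof is given in the Appendix. On $\mathcal G_\beta$, the matrix $\Lambda_\beta=(11I+V_\beta)^{1/2}$ satisfies $I\le\Lambda_\beta\le\sqrt{21}\,I$, and the polynomials $P_r(\zeta)=\kappa_{\beta,r}(\Lambda_\beta^{-1}\zeta)$ fulfill the hypothesis of the lemma. Draw $y_\beta\in E_\beta$ from the resulting law, using independent randomizations for different blocks. Put
\[
Y_\beta=\sum_{j\in J_\beta}Q_jv_j+S_\beta^{1/2}\Lambda_\beta y_\beta\quad\text{on }\mathcal G_\beta,\qquad Y_\beta=0\quad\text{otherwise},
\]
and let $S=\sum_\beta Y_\beta$. By \eqref{vj} and \eqref{good},
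\begin{equation}\label{small}
|Y_\beta|\le CL^{70}\eta\le CL^{-5}.
\end{equation}
The vector $Y_\beta$ uses only variables with frequency indices in $J_\beta^+$. Hence subfamilies of $(Y_\beta)$ whose index sets are at distance at least $3$ are independent. The matrix $\Sigma_0=11\sum_\beta S_\beta$ is known, and $\Sigma_0\le66I$ by \eqref{vj}.

\begin{proposition}\label{cumulants}
The cumulants of $S$ of order at most $L$ differ negligibly from those of $\mathcal N(\tilde\theta,\Sigma_0)$.
\end{proposition}

\begin{proof}
Condition on the family $Z$, and suppose that $\mathcal G$ occurs. Up to negligible errors, the moments of $Y_\beta$ of order at most $L$ are the formal moments of
\[
\exp\Big(\frac{11}2\langle S_\beta\xi,\xi\rangle+\sum_{r=1}^L\frac1{r!}\sum_{\min\bj\in J_\beta}W(\bj)\prod_l\langle v_{j_l},\xi\rangle\Big).
\]
The $Y_\beta$ are conditionally independent, and a moment of $S$ is a sum of at most $b^L\le e^{L^2}$ products of their moments. We multiply the above series over $\beta$ and use \eqref{formal} with $t_j=\langle v_j,\xi\rangle$. It follows that the conditional moments of $S$ differ negligibly from the formal moments of
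\begin{equation}\label{series}
e^{\langle\Sigma_0\xi,\xi\rangle/2}\Big(1+\sum_{r=1}^L\frac1{r!}\sum_{\bj}U(\bj)\prod_l\langle v_{j_l},\xi\rangle\Big).
\end{equation}

These formal moments have $L^2$ norms $e^{O(L^2)}$ by Lemma \ref{products}, and $|S|\le N$ always. By Lemma \ref{goodprob} and the Cauchy--Schwarz inequality, the complement of $\mathcal G$ contributes negligibly to the expectations of both sets of moments. Since $\E U(\bj)=\prod_l\mu_{j_l}$, the expectation of \eqref{series} equals $\exp(\langle\tilde\theta,\xi\rangle+\langle\Sigma_0\xi,\xi\rangle/2)$ up to degree $L$.

Thus the moments of $S$ and of $\mathcal N(\tilde\theta,\Sigma_0)$ agree up to negligible errors. Moments of order $r\le L$ are at most $(CN)^r$, so passing to cumulants multiplies the errors by at most $e^{O(L^2)}$.
\end{proof}

\subsection{Normal approximation}

Write $|\kappa_r(S)|_1$ for the sum of the absolute values of the entries of the $r$th cumulant tensor of $S$. The next lemma is proved in the Appendix.

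\begin{lemma}\label{stein}
Let $Y_1,\dots,Y_b$ be centered random vectors with $|Y_\beta|\le y$, such that subfamilies whose index sets are at distance at least $3$ are independent. Let $S=\sum Y_\beta$, and let $g$ be an independent standard normal vector. For every $R\ge2$,
\[
\big\|\mathcal L(S+g)-\mathcal N(0,\Cov S+I)\big\|_{TV}\le2\sum_{r=3}^R|\kappa_r(S)|_1+b\,(CR^{3/2}y)^{R+1}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{white}]
Apply Lemma \ref{stein} to the vectors $Y_\beta-\E Y_\beta$, with $R=L$. Each cumulant tensor has at most $(n+1)^L\le e^{L^2}$ entries, so the first term is negligible by Proposition \ref{cumulants}. By \eqref{small}, the second term is at most $e^L(CL^{-7/2})^{L+1}\le e^{-2L}$.

The mean and covariance of $S$ differ negligibly from $\tilde\theta$ and $\Sigma_0$. In view of \eqref{vj}, the law of $S+g$ is therefore within $Ce^{-2L}$ of $\mathcal N(\theta,\Sigma_0+I)$. Add independent normal noise to make the covariance $67I$. Divide coordinate $h$ by $N^{1/2}\hat\chi(h)\ge N^{1/2}/2$, and add noise once more to make the covariance $268N^{-1}I$. By \eqref{theta} the mean is now $(\gamma(h))_{h=0}^n$. Together with the error in Lemma \ref{linear}, the total error is at most $e^{-L}$.
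\end{proof}

\section{Construction of independent paths}

\subsection{Scalar series}

We first pass from a normal location parameter to a variance. The proof, given in the Appendix, inverts the heat flow by a signed kernel and keeps the positive part. This method is due to Lou, Bresler and Pananjady (2025); here we need it for a target of growing dimension.

\begin{lemma}\label{scale}
There are absolute constants $\kappa,c,C>0$ such that, for $a>0$, $m\ge1$ and $\sigma^2=\kappa a^2/(4m)$, some Markov kernel $K$ satisfies
\[
\sup_{\lambda\ge a}\big\|K\mathcal N(\lambda,\sigma^2)-\mathcal N(0,\lambda I_m)\big\|_{TV}\le C\exp(-cm^{1/3}).
\]
\end{lemma}

The paths will be cut out of longer periodic sequences. Embedding a Toeplitz matrix in a circulant one is classical (Dembo, Mallows and Shepp (1989)). The use of a longer periodic sequence to dominate a time series experiment is taken from Golubev, Nussbaum and Zhou (2010).

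\begin{proof}[Proof of Theorem \ref{scalar}(i)]
Let $n'=\lceil2M^2\rceil n$ and $\ell=2n'-1$, and put
\[
V=\frac{n'F_{n'}-nF_n}{n'-n}.
\]
The Fourier coefficients $\hat V(h)$ lie in $[0,1]$, equal $1$ for $|h|\le n$, and vanish for $|h|\ge n'$. Since Fej\'er kernels are nonnegative with integral one,
\[
\lambda_j:=\sum_{|h|<n'}\hat V(h)\gamma(h)\cos\frac{2\pi jh}\ell=(f*V)\Big(\frac{2\pi j}\ell\Big)\ge\frac{n'/M-nM}{n'-n}\ge\frac1{2M}.
\]
If $\zeta_j,\zeta_j'$ are independent $\mathcal N(0,\lambda_j)$ variables, then the sequence
\begin{equation}\label{embed}
\ell^{-1/2}\Big(\zeta_0+\sqrt2\sum_{j=1}^{n'-1}\Big(\zeta_j\cos\frac{2\pi jt}\ell+\zeta_j'\sin\frac{2\pi jt}\ell\Big)\Big)
\end{equation}
has autocovariances $\hat V(h)\gamma(h)$ for $|h|<n'$. Its values at $t=1,\dots,n$ therefore have exactly the law $P_{n,f}$.

Take $L=\lceil\max\{L_0,\log(2N/\varepsilon)\}\rceil$, where $L_0$ is enlarged if necessary. We have $L\le C+\log(n/\varepsilon)+\log(N/n)$. So for any given $C'$, the hypothesis on $N$ with a large enough constant implies $N\ge C'n'(k+L^{150})$.

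Theorem \ref{white}, applied to $M^{-1/2}X$ and $n'$, provides $\gamma(0),\dots,\gamma(n')$ with independent normal errors of variance $268M^2/N$. By Parseval's identity, the linear map from these numbers to $(\lambda_j)_{0\le j<n'}$ has squared norm at most $2\ell$. Let $m=2k+L^4$ and $a=1/(2M)$, and let $\sigma^2$ be as in Lemma \ref{scale}. For large $C'$ we have $2\ell\cdot268M^2/N\le\sigma^2$. After adding normal noise of known covariance, we thus hold independent variables with laws $\mathcal N(\lambda_j,\sigma^2)$.

Lemma \ref{scale} turns the $j$th of these into $m\ge2k$ independent $\mathcal N(0,\lambda_j)$ variables, and \eqref{embed} then gives $k$ independent paths. The total error is at most
\[
e^{-L}+Cn'\exp(-cL^{4/3})\le2e^{-L}\le\varepsilon .\qedhere
\]
\end{proof}

\subsection{Vector series}

\begin{proof}[Proof of Theorem \ref{vector}(i)]
Put $z=kn^{3/2}/N$. We may assume that $z$ is small, so that $n\le N/2$. Let $\hat T$ be the block Toeplitz matrix built from $\hat\Gamma(h)$, $0\le h<n$, and $\hat\Gamma(-h)=\hat\Gamma(h)'$. The kernel draws $k$ independent vectors from $\mathcal N(0,\hat T)$ if $\hat T>0$, and is arbitrary otherwise. Write $T=T_n(f)$ and $\Delta=T^{-1/2}(\hat T-T)T^{-1/2}$.

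We have $\hat T-T=T_n(\phi)$ for the Hermitian function
\[
\phi(\omega)=\sum_{|h|<n}(\hat\Gamma(h)-\Gamma(h))e^{-\ii h\omega}.
\]
Lemma \ref{quad} gives $\E\,\tr\,\phi(\omega)^r\le C(n/N)^{r/2}$ for $r=2,4$. Jensen's inequality, applied to each eigenvector of $T_n(\phi)$, shows that $\tr\,T_n(\phi)^r\le\tr\,T_n(\phi^r)=n\int\tr\,\phi^r$. Hence $\E\,\tr\Delta^2\le Cn^2/N$ and $\E\,\tr\Delta^4\le Cn^3/N^2$. The event
\[
\mathcal G=\big\{\tr\Delta^2\le n^2/(Nz),\ \ \tr\Delta^4\le z/k^2\big\}
\]
therefore has probability at least $1-Cz$, and on it $\|\Delta\|\le1/2$.

Let $\psi$ be the density of the measure $\E[\mathbf 1_{\mathcal G}\,\mathcal N(0,\hat T)^{\otimes k}]$ with respect to $P=P_{n,f}^{\otimes k}$. Let $(\tilde\Delta,\tilde{\mathcal G})$ be an independent copy of $(\Delta,\mathcal G)$. A Gaussian integration gives
\[
\int\psi^2\,dP=\E\,\mathbf 1_{\mathcal G}\mathbf 1_{\tilde{\mathcal G}}\det(I-\Delta\tilde\Delta)^{-k/2}.
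\]
On $\mathcal G\cap\tilde{\mathcal G}$, the power series of the logarithm yields
\[
-\log\det(I-\Delta\tilde\Delta)\le\tr\Delta\tilde\Delta+\|\Delta\tilde\Delta\|_{HS}^2\le\tr\Delta\tilde\Delta+z/k^2 .
\]
Given $\tilde\Delta$, the variable $\frac k2\tr\Delta\tilde\Delta$ has the form considered in Lemma \ref{quad}. The coefficients $c_h$ are sums along the block diagonals of $\frac k2T^{-1/2}\tilde\Delta T^{-1/2}$, so $\sum\|c_h\|_{HS}^2\le Ck^2n\,\tr\tilde\Delta^2$. On $\tilde{\mathcal G}$ this gives
\[
\sum\alpha_i^2\le Ck^2n^3/(N^2z)=Cz,
\]
and the conditional expectation of $\exp(\frac k2\tr\Delta\tilde\Delta)$ is at most $e^{Cz}$.

Thus $\int\psi^2\,dP\le e^{Cz}$, while $\int\psi\,dP\ge1-Cz$. It follows that $\int(\psi-1)^2\,dP\le Cz$, and the total variation error is at most $Cz^{1/2}$.
\end{proof}

\section{Appendix: proofs of the auxiliary lemmas}

Below, $\varphi$ denotes the standard normal density, and $g,g'$ are independent standard normal, in the appropriate dimension.

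\subsection{Proof of Lemma \ref{noise}}

Let $a=(8L^2)^{-1}$, and write $\exp(\sum P_r)=1+\sum_{s\ge3}G_s$ with $G_s$ homogeneous of degree $s$. Since $s$ has $2^{s-1}$ compositions, $\|G_s\|_*\le(2a)^s$. Define the real polynomial
\[
\psi(y)=1+\sum_{s=3}^L\E\,G_s(y+\ii g).
\]
For every polynomial $G$ we have $\E\,G(\zeta+g'+\ii g)=G(\zeta)$. Consequently
\[
\int e^{\langle\zeta,y\rangle}\psi(y)\varphi(y)\,dy=e^{|\zeta|^2/2}\Big(1+\sum_{s=3}^LG_s(\zeta)\Big).
\]
So the signed density $\psi\varphi$ has exactly the required moments up to order $L$.

By H\"older's inequality, $|\E\,G_s(y+\ii g)|\le(2a)^s(|y|+\sqrt s)^s$. This is at most $2^{-s}$ for $|y|\le L^2$, so $\psi\ge3/4$ on that ball. Since $d\le2L$, we have $P(|g|>L^2)\le e^{-L^4/4}$. The Cauchy--Schwarz inequality then shows that the integral of $(1+|y|)^L|\psi|\varphi$ outside the ball is negligible. Restrict $\psi\varphi$ to the ball and normalize.\qed

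\subsection{Proof of Lemma \ref{stein}}

We use a cumulant expansion of the kind developed by Barbour (1986) and, under local dependence, by Rinott and Rotar (2003). We derive it here in order to control the dependence on $R$.

Let $F$ be a smooth function with bounded derivatives. Let $A$ be the supremum of the multilinear norm of $\nabla^{R+1}F$, and put $t=(4R+1)y$. Fix $\beta$.

\emph{Claim.} Let $1\le j\le R+1$. Let $Z$ be a random tensor of order $j$ and of projective norm at most $z$, which is a function of the $Y_{\beta'}$ with $|\beta'-\beta|\le2(j-1)$. Then there are nonrandom tensors $c_j,\dots,c_R$, not depending on $F$, such that
\[
\Big|\E\langle\nabla^jF(S),Z\rangle-\sum_{r=j}^R\E\langle\nabla^rF(S),c_r\rangle\Big|\le z\,(4t)^{R+1-j}A .
\]

For $j=R+1$ this is trivial, and we proceed by downward induction. Let $m=R+1-j$, $Z^\circ=Z-\E Z$ and $T=\sum_{|\beta'-\beta|\le2j}Y_{\beta'}$. Then $|T|\le t$, and $S-T$ is independent of $Z$. Hence $\E\langle\nabla^jF(S-T),Z^\circ\rangle=0$. A Taylor expansion about $S$ gives
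\[
\E\langle\nabla^jF(S),Z^\circ\rangle=-\sum_{s=1}^{m-1}\frac{(-1)^s}{s!}\E\langle\nabla^{j+s}F(S),Z^\circ\otimes T^{\otimes s}\rangle+\text{remainder},
\]
where the remainder is at most $2zt^mA/m!$ in modulus. The induction hypothesis applies to each term of the sum. With $c_j=\E Z$, the total error is at most
\[
2zA\sum_{s=1}^m\frac{t^s(4t)^{m-s}}{s!}\le2(e^{1/4}-1)\,z\,(4t)^mA,
\]
which proves the claim.

Take $j=1$ and $Z=Y_\beta$, and sum over $\beta$. With new tensors $c_r$ we obtain
\begin{equation}\label{expansion}
\Big|\E\langle\nabla F(S),S\rangle-\sum_{r=1}^R\E\langle\nabla^rF(S),c_r\rangle\Big|\le by\,(4t)^RA .
\end{equation}
To identify the $c_r$, apply this to the real and imaginary parts of $e^{\ii\langle\xi,x\rangle}$, divide by the characteristic function of $S$, and let $\xi\to0$. Comparing coefficients shows that the symmetrization of $c_r$ is $\kappa_r(S)/(r-1)!$.

Now let $F(x)=P(x+g\in B)$ for a Borel set $B$. The $r$th derivative of $F$ in unit directions is the expectation of an indicator times a Wick product, whose $L^2$ norm is at most $\sqrt{r!}$. So $\nabla^rF$ has norm at most $\sqrt{r!}$. Let $G$ be $\mathcal N(0,\Cov S)$, independent of $S$, and put
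\[
F_u(x)=\E F(ux+\sqrt{1-u^2}\,G),\qquad0\le u\le1 .
\]
Gaussian integration by parts gives
\[
\frac d{du}\E F_u(S)=u^{-1}\big(\E\langle\nabla F_u(S),S\rangle-\E\langle\nabla^2F_u(S),\Cov S\rangle\big).
\]
The norm of $\nabla^rF_u$ is at most $u^r\sqrt{r!}$. By \eqref{expansion}, the last expression is bounded in modulus by
\[
\sum_{r=3}^R\frac{\sqrt{r!}}{(r-1)!}|\kappa_r(S)|_1+by\,(4t)^R\sqrt{(R+1)!}\,.
\]
Integration over $u\in[0,1]$ proves the lemma.\qed

\subsection{Proof of Lemma \ref{scale}}

We may assume that $m$ is large. Let $G=m^{1/6}$, and let $\kappa\le1$ be a small constant. For $\mathrm{Re}\,z>0$ and $x\in\R^m$ put
\[
\varphi_z(x)=(2\pi z)^{-m/2}\exp(-|x|^2/(2z)).
\]
For an observation $y\ge a/2$ define the real function
\[
k_y(x)=\int_{-G}^G\varphi_{y+\ii\sigma g}(x)\,\varphi(g)\,dg,
\]
and set $k_y=0$ for $y<a/2$. Let $\rho=\sigma/y$, so that $m\rho^2\le\kappa$. A direct computation shows that $\int\varphi_z=1$ and
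\begin{equation}\label{modulus}
|\varphi_{y+\ii\sigma g}|=(1+\rho^2g^2)^{m/4}\,\varphi_{y(1+\rho^2g^2)}\le e^{g^2/4}\,\varphi_{y(1+\rho^2g^2)} .
\end{equation}

\emph{The mean of $k_y$.} Let $y=\lambda+\sigma g'$. As $\sigma G\le a/2$, the region of integration in $(g',g)$ contains the disc of radius $G$. The function $z\mapsto\varphi_z(x)$ is holomorphic, so by the mean value property the disc contributes $(1-e^{-G^2/2})\varphi_\lambda$. By \eqref{modulus} the rest has $L^1$ norm at most $2e^{-G^2/4}$. Hence $\E k_y$ is within $3e^{-G^2/4}$ of $\varphi_\lambda$ in $L^1$.

\emph{The negative part of $k_y$.} Fix $y\ge a/2$. Put $s=|x|^2/(my)$ and $\mathcal T=\{x:|s-1|\le Gm^{-1/2}\}$. For $|g|\le G$ we have $\rho^2g^2\le\kappa G^2/m$. So \eqref{modulus} and chi-square concentration give $\int_{\mathcal T^c}|k_y|\le Ce^{-cG^2}$.

We show that $k_y>0$ on $\mathcal T$. For $x\in\mathcal T$ and complex $u$ with $|u|\le2G$,
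\[
\log\frac{\varphi_{y+\sigma u}(x)}{\varphi_y(x)}=Au+\frac B2u^2+e(u),
\]
where
\[
A=\tfrac12m\rho(s-1),\qquad B=-m\rho^2(s-\tfrac12),\qquad|e(u)|\le Cm\rho^3|u|^3\le C\kappa^{3/2}.
\]
For small $\kappa$ we have $|A|\le G/8$, $|B|\le1/2$ and $|e(u)|\le1/2$. Let $u_0=-A/(1+B)$, so that $|u_0|\le G/4$. Up to a positive factor, $k_y(x)$ equals
\[
\frac1\ii\int_{-\ii G}^{\ii G}\exp\Big(\frac{1+B}2(u-u_0)^2+e(u)\Big)du .
\]
Move the contour to $\mathrm{Re}\,u=u_0$. The vertical segment contributes a real part of at least
\[
e^{-1/2}\cos(1/2)\int_{-G}^Ge^{-3g^2/4}\,dg\ge c .
\]
The two horizontal segments contribute $O(Ge^{-cG^2})$. Thus $k_y(x)>0$ for large $m$.

Since $\int k_y=P(|g|\le G)$, the normalized positive part of $k_y$ is within $Ce^{-cG^2}$ of $k_y$ in $L^1$. Take it as the kernel for $y\ge a/2$. The event $y<a/2$ has probability at most $e^{-G^2/2}$, and on it the kernel may be arbitrary. As $G^2=m^{1/3}$, the lemma follows.\qed

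\end{document}
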